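\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

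\title{The parabolic Hitchin connection via Schiffer variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ouaras' theorem that the bundle of parabolic theta functions, for arbitrary weights and fixed determinant, has a unique projectively flat connection induced by a heat operator with a prescribed symbol. We define the operator by a formula: reglue the curve and the bundle at an unmarked point, then differentiate. Existence comes down to an identity between $2\times2$ block matrices. Flatness holds because regluings at different points commute.
\end{abstract}

\section{Introduction}

Non-abelian theta functions form a vector bundle over the moduli space of curves. Hitchin \cite{Hit90} and Axelrod--Della Pietra--Witten \cite{ADW91} showed that a heat equation defines a projectively flat connection on it. Algebraic treatments are due to Faltings \cite{Fal93} and to van Geemen--de Jong \cite{GdJ98}, who reduce the existence of a heat operator to a cohomological equation for its symbol. Baier--Bolognesi--Martens--Pauly \cite{BBMP23} verify this equation with the trace complexes of Beilinson--Schechtman \cite{BS88}.

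For parabolic bundles, Scheinost--Schottenloher \cite{SS95} and Bjerre \cite{Bje18} use K\"ahler geometry; see Andersen--Henke \cite{AH26} for genus zero. The method of \cite{BBMP23} was extended by Biswas--Mukhopadhyay--Wentworth \cite{BMW23} through Galois covers, and by Ouaras \cite{Oua23}, for any fixed determinant, through Hecke decompositions of the theta bundle and of the canonical bundle. Both obtain flatness from the parabolic Hitchin fibration.

\paragraph{Setting of the problem:}
Let $(\cC,D)\to S$ be a family of smooth projective complex curves of genus $g\ge2$ with $N\ge0$ marked points, over a smooth variety. We take it to be versal, meaning that its Kodaira--Spencer map $\kappa$ is an isomorphism. Fix a rank $r\ge2$, a parabolic type $\alpha_*=(k,\vec a,\vec m)$ and a determinant $\delta\in\mathrm{Pic}^d(\cC/S)$. Write $\bar\pi:\Mb\to S$ for the moduli space of semistable parabolic bundles, $\Theta_{par}$ for its theta line bundle, and $\rho_{par}$ for the quadratic part of the Hitchin map. The weights need not be generic. We leave out only the \emph{exceptional case}
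\[
g=r=2,\qquad d\text{ even},\qquad\text{all flags trivial}.
\]
This is the non-parabolic moduli space $\mathbb P^3$, on which a symbol does not determine a heat operator. It is also excluded in \cite{Hit90} and in the non-parabolic statement of \cite{Oua23}.

\paragraph{Question:}
Can the heat operator be written down so that its existence and its flatness are checked by hand?

\paragraph{Motivation:}
Conformal field theory suggests what to write. The connection of Tsuchiya--Ueno--Yamada \cite{TUY89} (see also \cite{Loo10}) is given by the Segal--Sugawara construction, and agrees with Hitchin's by Laszlo \cite{Las98} and Biswas--Mukhopadhyay--Wentworth \cite{BMW21}. The work closest to ours is that of Ben-Zvi--Frenkel \cite{BF04}. They obtain flat heat operators at every non-critical level by localizing an invariant embedding of vacuum modules. This rests on the uniformization of the moduli of curves and bundles by the Virasoro--Kac--Moody algebra, and on the action of its central extension on determinant lines. In rank two, Enriquez--Rubtsov \cite{ER99} make the Sugawara operators explicit in Hecke coordinates.

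We keep a single term of the Segal--Sugawara construction and treat it by finite linear algebra. This gives new proofs of the two main results of \cite{Oua23}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}:}
\emph{For every integer $\nu\ge1$, there is exactly one projective heat operator on $\Theta_{par}^\nu$ with symbol
\[
\frac1{\nu k+r}\,\rho_{par}\circ\kappa .
\]
The sheaf $\bar\pi_*\Theta_{par}^\nu$ is locally free, and the projective connection induced on it is flat.}

\medskip
\noindent\textbf{Theorem \ref{thm:plain}:}
\emph{Let $D=\emptyset$, let $\mathcal L$ be the ample generator of $\mathrm{Pic}(\Mb/S)$, and put $n=\gcd(r,d)$. For every $k\ge1$ the same conclusions hold for $\mathcal L^k$, with the symbol $\frac{n}{r(k+n)}\rho_{par}\circ\kappa$.}

\medskip
The strategy is as follows. Put $\ell=\nu k$ and choose a coordinate $z$ at an \emph{unmarked} point. Reglue the curve there by $z\mapsto z+\eps/z$, and a bundle $E$ by $\exp(A/z)$ with $A\in\mathfrak{sl}_r$. Call the result $E_{\eps,A}$. For a local section $s$ of $\Theta_{par}^\nu$ we set
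\[
(Hs)(E)=\Big(\frac{\partial}{\partial\eps}+\frac1{2(\ell+r)}\,\mathrm{Lap}_A\Big)\,s(E_{\eps,A})\Big|_{\eps=0,\,A=0},
\]
where $\mathrm{Lap}_A$ is the Laplacian of the trace form. Lemma \ref{lem:frame} shows that this is independent of the frame used to reglue $E$. Flags, weights and degree play no part in that computation. Regluing at $3g-3+N$ general points gives coordinates on $S$, and the corresponding operators commute because the points are distinct. These local flat connections glue by uniqueness, which we prove with the Hecke correspondence argument of Narasimhan--Ramanan \cite{NR75}.

The formula is the Segal--Sugawara vector of \cite{BF04} in geometric form, and Lemma \ref{lem:frame} is a direct proof of its invariance. The coordinates on $S$ are the classical Schiffer coordinates \cite{Gar75}. Our contribution is to show that these two ingredients suffice. Unlike \cite{Oua23,BMW23}, we need no trace complex, no cohomological equation for the symbol, no formula for the canonical bundle and no Hitchin fibration. Unlike \cite{BF04}, we need no uniformization, no central extension and no Virasoro relation.

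\section{Parabolic bundles and determinant line bundles}

\subsection{Moduli spaces}
A parabolic bundle of type $\alpha_*$ is a vector bundle $E$ of rank $r$ with a flag $F_i^1\supset F_i^2\supset\cdots$ in its fibre $F_i^1$ at the $i$-th marked point. The quotient $F_i^j/F_i^{j+1}$ has dimension $m_j(i)$ and integer weight $a_j(i)$, where $0\le a_1(i)<a_2(i)<\dots<k$. Stability refers to the slope
\[
\mu_{par}(E)=\frac1r\Big(\deg E+\frac1k\sum_{i,j}m_j(i)a_j(i)\Big).
\]
A \emph{family} over $T\to S$ is a parabolic bundle $E$ on $p:\cC_T\to T$ together with an isomorphism $\det E\cong\delta$.

We use the following standard facts \cite{MS80,MY92}. The space $\Mb$ is normal and projective over $S$, with normal irreducible fibres. Its stable locus $\pi:M\to S$ is smooth. Universal families exist locally on $M$ in the \'etale or analytic topology, and every stable family is locally a pull-back of one of them. At a point $E$ over a curve $C$, the relative tangent and cotangent spaces are the Serre dual spaces
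\[
H^1(C,\mathrm{parEnd}^0E)\qquad\text{and}\qquad H^0(C,\mathrm{SparEnd}^0E\otimes K_C(D)).
\]
Here $\mathrm{parEnd}^0$ denotes the traceless endomorphisms that preserve the flags, and $\mathrm{SparEnd}^0$ those that send each $F_i^j$ into $F_i^{j+1}$.

\subsection{Line bundles}\label{sec:level}
For a family $E$, put $\lambda(E)=(\det Rp_*E)^{-1}$.

\begin{definition}
A line bundle $L$ on $\Mb$ has \emph{level} $\ell$ if, locally on $S$, its pull-back to the base of a family $E$ is functorially isomorphic to
\begin{equation}\label{eq:L}
L(E)=\lambda(E)^\ell\otimes\bigotimes_{i,j}\det(F_i^j/F_i^{j+1})^{b_{ij}}
\end{equation}
for some fixed integers $b_{ij}$. We write $s(E)\in L(E)$ for the pull-back of a local section $s$ of $L$.
\end{definition}

The bundle $\Theta_{par}$ is defined when $r$ divides $kd+\sum m_j(i)a_j(i)$. By construction it has level $k$, with $b_{ij}=-a_j(i)$ \cite{Pau96}. The usual formula also contains a power of the determinant of $E$ along a section of $\cC/S$, but this factor comes from $S$ since $\det E=\delta$. Likewise, for $D=\emptyset$ the generator $\mathcal L$ has level $r/n$ \cite{DN89}.

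Tensoring with a line bundle $\eta$ on $\cC$ identifies the moduli spaces for $\delta$ and $\delta\otimes\eta^r$, and it preserves the level. Indeed, locally on $S$, $\eta$ is a product of bundles $\cO(\pm y)$ for sections $y$. Moreover $\lambda(E(-y))=\lambda(E)\otimes\det E_y$, and the last factor comes from $S$.

\section{Heat operators and the symbol map}

Let $L$ be a line bundle on $M$. Following \cite{GdJ98}, let $\cW=\cD^{(1)}_M(L)+\cD^{(2)}_{M/S}(L)$ be the sum of the sheaf of operators of order $\le1$ and the sheaf of vertical operators of order $\le2$. Taking symbols gives an exact sequence
\begin{equation}\label{eq:W}
0\longrightarrow\cD^{(1)}_{M/S}(L)\longrightarrow\cW\longrightarrow\pi^*T_S\oplus\Sym^2T_{M/S}\longrightarrow0 .
\end{equation}
As in \cite{Oua23}, the quadratic symbol of $H$ is the bilinear form $(df,df')\mapsto[[H,f],f']$. Thus $\frac12v^2$ has symbol $v\otimes v$ for a vertical vector field $v$.

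\begin{definition}
A \emph{heat operator} is an $\cO_S$-linear map $T_S\to\pi_*\cW$ whose component in $\pi^*T_S$ is the identity. A \emph{projective heat operator} is such a map with values in $\pi_*\cW/\cO_S$. The \emph{symbol} is the other component $T_S\to\pi_*\Sym^2T_{M/S}$.
\end{definition}

Applying a (projective) heat operator to sections defines a (projective) connection on $\pi_*L$.

For cotangent vectors $\phi,\psi$ at $E$, the quadratic differential $\tr(\phi\psi)$ has at most simple poles along $D$. The parabolic symbol map is defined by Serre duality:
\[
\rho_{par}(\theta)(\phi,\psi)=\langle\theta,\tr(\phi\psi)\rangle,\qquad\theta\in H^1(C,T_C(-D)).
\]
To fix signs, cover $C$ by small discs and the complement of their centres. We represent a Kodaira--Spencer class by the lift on the complement minus the lifts on the discs, and the Serre pairing by the sum of the residues at the centres.

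\section{Hecke modifications and vector fields}

This section provides uniqueness. Fix one marked curve $(C,D)$. Let $\fB$ be the stack of all bundles of rank $r$ and determinant $\delta$, and $\fP$ the stack of such bundles with flags of type $\vec m$. Both are smooth and irreducible. We use Hartogs' theorem in this form: on a smooth stack, removing a closed substack of codimension $\ge c$ does not change $H^i$ of a vector bundle for $i\le c-2$.

\begin{lemma}\label{lem:codim}
\begin{enumerate}
\item Outside the exceptional case, the non-stable locus has codimension $\ge2$ in $\fP$.
\item If $(g,r)\ne(2,2)$, the non-simple locus has codimension $\ge3$ in $\fB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both loci are invariant under tensoring with line bundles, so we may let the determinant vary. Write $\chi(\cdot,\cdot)$ for the Euler characteristic of the sheaf of parabolic homomorphisms. The stack of all $E$ has dimension $-\chi(E,E)$. The extensions $0\to E'\to E\to E''\to0$ of a given numerical type form a vector bundle stack of relative dimension $-\chi(E'',E')$ over the stack of pairs $(E',E'')$. This stack is irreducible, and its dimension is $-\chi(E,E)-c$ with $c=-\chi(E',E'')$.

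Let $r',r''$ be the ranks. Let $(a',a'')$ run, with multiplicities, over the pairs formed by a weight of $E'$ and a weight of $E''$ at the same point. By Riemann--Roch,
\begin{align*}
c&=r'r''\big(g-1+\mu(E')-\mu(E'')\big)+\#\{(a',a''):a'>a''\}\\
&=r'r''\big(g-1+\mu_{par}(E')-\mu_{par}(E'')\big)+\sum_{(a',a'')}\operatorname{frac}\Big(\frac{a''-a'}k\Big),
\end{align*}
where $\operatorname{frac}$ is the fractional part. Suppose that $\mu_{par}(E')\ge\mu_{par}(E'')$. Then the integer $c$ is at least $r'r''(g-1)$, with equality only if the slopes agree and all flags are trivial. Hence $c\ge2$ outside the exceptional case, which is (1).

For (2), take $D=\emptyset$. A non-simple bundle is not stable, and now $r'r''(g-1)\ge2$. So only the types with $c=2$ matter, and for these $\mu(E')=\mu(E'')$. A non-split extension of two non-isomorphic stable bundles of equal slope is simple. Such extensions exist because $\chi(E'',E')<0$. By irreducibility, the non-simple extensions form a substack of smaller dimension.
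\end{proof}

\begin{proposition}\label{prop:fields}
Outside the exceptional case, the fibres of $M\to S$ have no non-zero vector fields.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:codim}(1), a vector field extends to the locus of simple objects of $\fP$, which does not depend on the weights. If $g=r=2$ and $d$ is even, some flag is non-trivial. The Hecke modification along it identifies $\fP$ with the corresponding stack in degree $d-1$. We may therefore assume that $d$ is odd when $g=r=2$. Then the complement of the stable locus $\fB^s\subset\fB$ has codimension $\ge2$.

Let $\cE$ be the universal bundle on $C\times\fB$. Over $\fB^s$, the fibres of $\fP\to\fB$ are products of flag varieties. These are projective and connected, and the vector fields on a non-trivial flag variety form the Lie algebra $\mathfrak{sl}_r$. So a vector field projects to $\fB^s$, and a vertical one is given by sections of $\End^0\cE_x$ for $x\in D$. It suffices to prove that
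\begin{equation}\label{eq:vanish}
H^0(\fB^s,\End^0\cE_x)=0\qquad\text{and}\qquad H^0(\fB^s,T_{\fB^s})=0.
\end{equation}

We run the argument of \cite{NR75} on the stack. Let $\fH$ classify the triples $(x,E_1\subset E)$, where $E\in\fB$ and $E/E_1$ has length one and support $x$. The maps $f=(x,E)$ and $f_1=(x,E_1)$ are $\mathbb P^{r-1}$-bundles, with relative tangent bundles
\[
T_f=\Hom\big(E_1/E(-x),\,E/E_1\big),\qquad T_{f_1}=\Hom\big(E/E_1,\,E_1(x)/E\big).
\]
Thus $T_f=\Omega^1_{f_1}\otimes x^*T_C$. The cohomology of projective space gives $Rf_*T_f=\End^0\cE$ and $Rf_{1*}\Omega^1_{f_1}=\cO[-1]$. Keeping $x$ fixed, we get $H^0(\fB,\End^0\cE_x)=0$, and Hartogs' theorem gives the first half of \eqref{eq:vanish}. Letting $x$ vary, we get
\[
H^1(C\times\fB,\End^0\cE)=H^1(\fH,T_f)=H^0(\fH,x^*T_C)=0 .
\]
The last group vanishes because $\deg T_C<0$ and every point of $\fH$ lies on a section $C\to\fH$, given by a quotient line bundle of $E$.

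Let $\fB^\circ\supset\fB^s$ be the simple locus. If $(g,r)\neq(2,2)$, then Hartogs' theorem, the Leray spectral sequence and Lemma \ref{lem:codim}(2) give in turn
\[
H^0(\fB^s,T)=H^0(\fB^\circ,T)=H^1(C\times\fB^\circ,\End^0\cE)=H^1(C\times\fB,\End^0\cE)=0 .
\]
If $g=r=2$ and $d$ is odd, the moduli space of stable bundles is a smooth intersection of two quadrics in $\mathbb P^5$ \cite{NR69}, which has no non-zero vector fields (see also \cite{NR75}).
\end{proof}

\begin{corollary}\label{cor:unique}
Let $L$ be a line bundle on $\Mb$. Outside the exceptional case,
\[
\pi_*(L|_M)=\bar\pi_*L,\qquad \pi_*\cD^{(1)}_{M/S}(L)=\pi_*\cO_M=\cO_S .
\]
For every vector bundle $V$ on $M$, the sheaf $\pi_*V$ is coherent and its formation commutes with analytification.
\end{corollary}

\begin{proof}
The complement of $M$ has codimension $\ge2$ in each fibre of $\Mb$. Otherwise it would contain a divisor, generically Cartier by normality, whose preimage in $\fP$ would contradict Lemma \ref{lem:codim}(1). So $V$ extends to a reflexive coherent sheaf on the normal variety $\Mb$, and its algebraic and its holomorphic sections extend too. Everything now follows from the properness of $\bar\pi$, relative GAGA and Proposition \ref{prop:fields}.
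\end{proof}

\section{Schiffer variations and the Kodaira--Spencer map}\label{sec:schiffer}

In this section and the next we work analytically, and the base of a family may be non-reduced.

Let $(C,D)$ be a fibre of our family and put $h=3g-3+N=h^0(K_C^2(D))$. Choose points $x_1,\dots,x_h\in C\setminus D$ such that no non-zero section of $K_C^2(D)$ vanishes at all of them. Take small disjoint coordinate discs $\{|w_j|<2\}$ centred at these points and not meeting $D$. For $t$ in a small polydisc $\Delta\subset\CC^h$, remove the discs $\{|w_j|\le\frac12\}$ and glue in discs $\{|z_j|<1\}$ by
\begin{equation}\label{eq:glue}
z_j^2=w_j^2+2t_j,
\end{equation}
using the branch for which $z_j$ is close to $w_j$. This is a family of marked curves over $\Delta$. We write $x_j$ also for its section $z_j=0$.

The lift of $\partial/\partial t_j$ that fixes $w_j$, minus the lift that fixes $z_j$, is $z_j^{-1}\partial/\partial z_j$. Hence, at every point of $\Delta$,
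\begin{equation}\label{eq:KS}
\big\langle\kappa(\partial/\partial t_j),\omega\big\rangle=\frac{\omega}{dz_j^2}(x_j)\qquad\text{for }\omega\in H^0(K^2(D)).
\end{equation}
By the choice of the $x_j$, this Kodaira--Spencer map is an isomorphism near $0$. So we have built the Kuranishi family of $(C,D)$ \cite[Chapter XI]{ACG11}, and it is locally isomorphic to $(\cC,D)/S$. From now on we take $S=\Delta$.

Fix a point $y\in C$ outside the discs. A line bundle of degree divisible by $r$ has an $r$-th root locally on $\Delta$. By Section \ref{sec:level} we may therefore twist so that $\delta=\cO(d\cdot y)$, with $d$ so large that $H^1(E)=0$ for all stable $E$. Then $\delta$ is trivialized on the discs, $p_*E$ is a vector bundle compatible with base change, and $\lambda(E)=(\det p_*E)^{-1}$.

\section{The local heat operators}

Let $L$ have level $\ell$, with $\ell+r\neq0$.

\subsection{Regluing at a point}
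Choose a basis $(X_\mu)$ of $\mathfrak{sl}_r$ that is orthonormal for $\tr(XY)$. Take variables $\xi_\mu$ of degree $1$ and $\eps$ of degree $2$, and put
\[
R=\CC[\eps,\xi_\mu]/(\text{monomials of degree}\ge3),\qquad A=\sum_\mu\xi_\mu X_\mu .
\]
Define a linear form $\Phi:R\to\CC$ by
\[
\Phi(1)=\Phi(\xi_\mu)=0,\qquad\Phi(\eps)=1,\qquad\Phi(\xi_\mu\xi_{\mu'})=\frac{\delta_{\mu\mu'}}{\ell+r}.
\]
This is the operator displayed in the introduction.

Fix $j$ and write $x=x_j$, $z=z_j$. Let $E$ be a stable family over $T\to\Delta$. After shrinking $T$, choose a frame $e$ of $E$ near $x$ with determinant $1$. Map $T'=T\times\Spec R$ to $\Delta$ by replacing $t_j$ with $t_j+\eps$. By \eqref{eq:glue}, the curve $\cC_{T'}$ agrees with $\cC_T\times\Spec R$ away from $x$, and its coordinate at $x$ is $z+\eps/z$. Let $E^e$ be the bundle on $\cC_{T'}$ that equals $E\otimes R$ away from $x$ and has the frame $e\cdot\exp(A/z)$ at $x$. It inherits the flags of $E$, and it has determinant $\delta$ since $\tr A=0$. So $E^e$ is a stable family over $T'$.

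The curves $\cC_{T'}$ and $\cC_T$ have the same underlying space, and $E^e$ is a sheaf of $p^{-1}\cO_{T'}$-submodules of $E(2x)\otimes R$. In the frame $e$, its sections near $x$ are the vectors
\[
f=\exp(A/z)\,u(z+\eps/z)=u+z^{-1}(Au+\eps\,\partial_zu)+\tfrac12z^{-2}A^2u,\qquad u\text{ holomorphic}.
\]
Write $f=\sum_{i\ge-2}f_iz^i$, and put $P=\frac12A^2$ and $Q=\eps-P$. These vectors are exactly the solutions of $q_A(f)=0$, where
\[
q_A(f)=\begin{pmatrix}f_{-2}\\f_{-1}\end{pmatrix}-\begin{pmatrix}P\\A\end{pmatrix}f_0-\begin{pmatrix}0\\Q\end{pmatrix}f_1 .
\]
Indeed $f_{-2}=Pu_0=Pf_0$ and $f_{-1}=Au_0+(\eps+P)u_1=Af_0+Qf_1$. Conversely, a solution is determined by its holomorphic part. The map sending $u$ to the holomorphic part of $f$ is the identity plus a nilpotent map, so it is bijective.

Since $R^1p_*E^e=0$, we obtain an exact sequence of vector bundles on $T'$:
\begin{equation}\label{eq:seq}
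0\longrightarrow p_*E^e\longrightarrow p_*E(2x)\otimes R\xrightarrow{\ q_A\ }\cO_{T'}^{\,2r}\longrightarrow0 .
\end{equation}
It identifies $\det p_*E^e$ with $\det p_*E(2x)\otimes R$. Its restriction to $A=0$, $\eps=0$ identifies $\det p_*E$ with $\det p_*E(2x)$. The flag factors in \eqref{eq:L} are unchanged by the regluing. Together these give an isomorphism
\[
\tau_e:L(E^e)\xrightarrow{\ \sim\ }L(E)\otimes R .
\]
For a local section $s$ of $L$ on $M$, and a family $E$ that maps to its domain, we define
\begin{equation}\label{eq:H}
(H_js)(E)=\Phi\big(\tau_e\,s(E^e)\big)\ \in\ L(E).
\end{equation}

\subsection{Change of frame}

\begin{lemma}\label{lem:frame}
The right-hand side of \eqref{eq:H} does not depend on $e$.
\end{lemma}

\begin{proof}
Let $\tilde e=eG$ be another frame, where $G(z)$ is holomorphic and $\det G=1$. A section with coordinates $f$ in $\tilde e$ has coordinates $Gf$ in $e$. We shall find an invertible matrix $U$ over $\cO_T\otimes R$, and an $\cO_T$-algebra automorphism $\beta:(\eps,A)\mapsto(\eps,A')$ of this ring, such that
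\begin{equation}\label{eq:U}
q_A(Gf)=U\,q_{A'}(f),\qquad \det U|_{A=0,\,\eps=0}=1 .
\end{equation}
Then $E^e$ is the pull-back of $E^{\tilde e}$ by $\beta$. Multiplying the surjection in \eqref{eq:seq} by $U$ divides the isomorphism $\det p_*E^e\to\det p_*E(2x)\otimes R$ by $\det U$. Since $L$ involves $(\det p_*)^{-\ell}$, it follows that
\[
\tau_e\,s(E^e)=(\det U)^\ell\,\beta\big(\tau_{\tilde e}\,s(E^{\tilde e})\big).
\]
So it will remain to check that
\begin{equation}\label{eq:inv}
\Phi\big((\det U)^\ell\beta(\varphi)\big)=\Phi(\varphi)\qquad\text{for all }\varphi\in R .
\end{equation}

If $G$ does not depend on $z$, take $U=\mathrm{diag}(G,G)$ and $A'=G^{-1}AG$. Then \eqref{eq:inv} is the invariance of the trace form. We may thus assume that $G=1+Bz+B_2z^2+B_3z^3+\cdots$. From $\det G=1$ we get $\tr B=0$ and $\tr B_2=\frac12\tr B^2$. Expanding $Gf$ gives
\[
q_A(Gf)=U\begin{pmatrix}f_{-2}\\f_{-1}\end{pmatrix}-\begin{pmatrix}P\\A+QB\end{pmatrix}f_0-\begin{pmatrix}0\\Q\end{pmatrix}f_1,
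\qquad
U=\begin{pmatrix}1-PB_2&-PB\\B-AB_2-QB_3&1-AB-QB_2\end{pmatrix}.
\]
Put
\[
A'=A+Y,\qquad Y=QB-BP+ABA=\eps B-\tfrac12[A,[A,B]].
\]
The matrix $Y$ is traceless of degree $2$, so $\beta$ is well defined and fixes all elements of degree $2$. As terms of degree $\ge3$ vanish, we have $U\binom P{A'}=\binom P{A+QB}$ and $U\binom0Q=\binom0Q$. This proves \eqref{eq:U}.

Taking a Schur complement, $\det U=\det(1-PB_2)\det(1-AB-QB_2+BPB)$. Therefore
\[
\log\det U=-\tr(AB)-\eps\tr B_2+\tfrac12\tr(A^2B^2-ABAB)=-\tr(AB)-\tfrac12\tr(BY),
\]
and so
\[
(\det U)^\ell=1-\ell\tr(AB)-\tfrac\ell2\tr(BZ),\qquad\text{where } Z=Y-\ell\tr(AB)\,A .
\]
The Casimir identity $\sum_\mu[X_\mu,[X_\mu,B]]=2rB$ and the expansion $\sum_\mu\tr(X_\mu B)X_\mu=B$ give
\[
\Phi(Z)=B-\frac r{\ell+r}\,B-\frac\ell{\ell+r}\,B=0 .
\]
This proves \eqref{eq:inv} for $\varphi=1$. It also proves it for $\varphi=\xi_\mu$, because $(\det U)^\ell A'=A+Z$. Finally, if $\varphi$ has degree $2$, then $(\det U)^\ell\beta(\varphi)=\varphi$.
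\end{proof}

Formula \eqref{eq:H} is compatible with isomorphisms of families and with base change. Applied to local universal families, it therefore defines a section $H_js$ of $L$, whose value on every family is given by \eqref{eq:H}.

\subsection{Symbol and commutation}

\begin{proposition}\label{prop:local}
The assignment $\partial/\partial t_j\mapsto H_j$ is a heat operator on $L$ over $\Delta$, with symbol $\frac1{\ell+r}\rho_{par}\circ\kappa$. Moreover $[H_j,H_{j'}]=0$ for all $j,j'$.
\end{proposition}

\begin{proof}
Let $E$ be a universal family over a small open set $T\subset M$, with coordinates $(t,\zeta)$ and a trivialization of $L$. The classifying map of $E^e$ has the form
\[
t_j\mapsto t_j+\eps,\qquad\zeta\mapsto\zeta+\sum_\mu\xi_\mu\,v_\mu(\zeta)+(\text{terms of degree }2),
\]
and it fixes the other $t_{j'}$. Here $v_\mu$ is the vertical vector field obtained by regluing with $X_\mu/z$. In the trivialization, $\tau_e$ is multiplication by an element of $\cO_T\otimes R$ with constant term $1$. Taylor's formula gives
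\[
H_j=\frac\partial{\partial t_j}+\frac1{2(\ell+r)}\sum_\mu v_\mu^2+(\text{a vertical operator of order}\le1).
\]
Thus $H_j$ is a section of $\cW$ above $\partial/\partial t_j$. Up to a universal sign, $v_\mu$ pairs with a cotangent vector $\phi=\phi(z)dz$ as $\mathrm{Res}\,\tr(X_\mu\phi/z)=\tr(X_\mu\phi(0))$. So the symbol of $H_j$ sends $(\phi,\psi)$ to
\[
\frac1{\ell+r}\sum_\mu\tr(X_\mu\phi(0))\tr(X_\mu\psi(0))=\frac{\tr(\phi(0)\psi(0))}{\ell+r}
=\frac{\rho_{par}(\kappa(\partial/\partial t_j))(\phi,\psi)}{\ell+r},
\]
where the last equality is \eqref{eq:KS}.

Now let $j\ne j'$, and choose frames $e$ at $x_j$ and $e'$ at $x_{j'}$. Regluing at one point changes neither the coordinate nor the frame at the other. By Lemma \ref{lem:frame}, we may use $e'$ to compute $(H_{j'}s)(E^e)$ and $e$ to compute $(H_js)(E^{e'})$. Attach one copy of $R$ to each point. Then $(E^e)^{e'}$ and $(E^{e'})^e$ are the same family $\widetilde E$, namely the common kernel of the two maps $q_A$ on $E(2x_j+2x_{j'})\otimes R\otimes R$. In either order, the composite of the two maps $\tau$ is obtained by identifying both $\det p_*\widetilde E$ and $\det p_*E$ with $\det p_*E(2x_j+2x_{j'})$, as in \eqref{eq:seq}. Calling this composite $\tilde\tau$, we find
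\[
(H_jH_{j'}s)(E)=(\Phi\otimes\Phi)\big(\tilde\tau\,s(\widetilde E)\big)=(H_{j'}H_js)(E).\qedhere
\]
\end{proof}

\section{The connection on parabolic theta functions}

We return to the versal family over $S$, outside the exceptional case.

\begin{theorem}\label{thm:main}
Let $L$ be a line bundle of level $\ell\ne-r$ on $\Mb$, for instance $L=\Theta_{par}^\nu$ with $\nu\geq1$ and $\ell=\nu k$. There is exactly one projective heat operator on $L$ with symbol
\[
\frac1{\ell+r}\,\rho_{par}\circ\kappa .
\]
The sheaf $\bar\pi_*L$ is locally free, and the projective connection induced on it is flat.
\end{theorem}

\begin{proof}
By \eqref{eq:W} and Corollary \ref{cor:unique}, taking symbols is an injective morphism of coherent sheaves
\[
\pi_*\cW/\cO_S\hookrightarrow T_S\oplus\pi_*\Sym^2T_{M/S}.
\]
Hence the projective heat operator is unique. It exists if and only if the image contains the graph of the proposed symbol. An inclusion of coherent subsheaves can be tested locally in the analytic topology, and there it holds by Section \ref{sec:schiffer} and Proposition \ref{prop:local}.

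On each polydisc $\Delta$, uniqueness shows that the projective heat operator is represented by $H_1,\dots,H_h$. These commute, so they define a flat connection on the coherent sheaf $\pi_*L=\bar\pi_*L$ over $\Delta$. A coherent sheaf with a connection on a complex manifold is locally free.
\end{proof}

\begin{theorem}\label{thm:plain}
Let $D=\emptyset$, $n=\gcd(r,d)$ and $k\ge1$. There is exactly one projective heat operator on $\mathcal L^k$ with symbol $\frac n{r(k+n)}\rho_{par}\circ\kappa$. It induces a flat projective connection on the vector bundle $\bar\pi_*\mathcal L^k$.
\end{theorem}

\begin{proof}
The level of $\mathcal L^k$ is $\ell=kr/n$, and $\frac1{\ell+r}=\frac n{r(k+n)}$.
\end{proof}

\paragraph{Some comments:}
Versality can be dropped. Any family over a smooth base is locally pulled back from the family of Section \ref{sec:schiffer}. In coordinates, $\sum_jH_j\,dt_j$ is the exterior derivative in $t$ plus a one-form with values in vertical operators. Such a connection pulls back, together with its symbol and its curvature, and the proof of Theorem \ref{thm:main} is then unchanged.

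The weights enter the argument only through Lemma \ref{lem:codim}. They do not appear in the symbol because the regluing takes place away from the marked points. The two summands of $\ell+r$ are visible in the equation $\Phi(Z)=0$: the level comes from the determinant line and the rank from the Casimir operator.

\end{document}
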